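\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\af}{\mathfrak a}
\newcommand{\M}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\cf}{\mathbf c}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp growth conditions in Roe's theorem]{Sharp growth conditions in the theorem of Roe and Strichartz for Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray and Sarkar proved that a doubly infinite sequence on a symmetric space of noncompact type with $\Delta f_j=zf_{j+1}$, $z\ge|\rho|^2$, satisfies $\Delta f_0=-zf_0$ if its means over the $K$-orbits are dominated by the spherical function $\phi_0$. We determine, for every $z>0$, all continuous radial factors by which this majorant can be multiplied. We then show that for sequences of at most exponential growth the bound is needed only in arbitrarily narrow cones. Cones about a given finite set of regular directions suffice if and only if the rank is at most two or the set meets its image under the opposition involution.
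\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Strichartz \cite{Str}, whose one-dimensional prototype is due to Roe \cite{Roe}, a uniformly bounded sequence $\{f_j\}_{j\in\Z}$ on $\R^n$ with $\Delta f_j=f_{j+1}$ consists of eigenfunctions. This is false on a Riemannian symmetric space $X=G/K$ of noncompact type, and Ray and Sarkar \cite{RS} found a substitute. (Notation is explained in Section 2.) Let $z>0$ and consider locally integrable functions on $X$ with
\begin{equation}\label{seq}
\Delta f_j=zf_{j+1},\qquad j\in\Z.
\end{equation}
By elliptic regularity we may take them to be smooth. For $1\le p\le\infty$ put
\[
\M_p(H)=\sup_{j\in\Z}\ \frac{\|f_j(\cdot\exp H)\|_{L^p(K)}}{\phi_0(\exp H)},\qquad H\in\overline{\af^+}.
\]

\begin{theorem}[Ray--Sarkar]\label{RS}
If $z\ge|\rho|^2$ and $\M_p$ is bounded, then $\Delta f_0=-zf_0$.
\end{theorem}

The proof in \cite{RS} treats the $f_j$ as tempered distributions. It therefore also allows $\M_p$ to grow polynomially, as Howard and Reese \cite{HR} had allowed on $\R^n$. In rank one there are versions for Lorentz norms and $L^p$-tempered distributions, by Kumar, Ray and Sarkar \cite{KRS}, and for multipliers, by Naik and Sarkar \cite{NS}. Paul and Boggarapu \cite{PB} recently treated the majorants $e^{a|x|}$ on $\R^n$. These results rest on Schwartz space isomorphisms, and they need a bound at all distances and in all directions.

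We ask how much of this is necessary. The first theorem settles the question for distances. Put
\[
\beta(z)=\sqrt{\max(|\rho|^2-z,0)}.
\]

\begin{theorem}\label{radial}
Let $z>0$, $1\le p\le\infty$, and let $\omega:[0,\infty)\to\R$ be continuous. The following are equivalent.
\begin{enumerate}
\item[(a)] Every sequence \eqref{seq} with $\M_p(H)=O(e^{\omega(|H|)})$ on $\overline{\af^+}$ satisfies $\Delta f_0=-zf_0$.
\item[(b)] $\liminf_{r\to\infty}\omega(r)/r\le\beta(z)$.
\end{enumerate}
\end{theorem}

Thus in Theorem \ref{RS} it is enough that $\M_p$ be locally bounded and subexponential along one sequence of spheres, however sparse. The rate of growth between the spheres is unrestricted. For $z<|\rho|^2$ the number $\beta(z)$ is the exponent that occurs in the rank one results of \cite{KRS}.

Our main theorem concerns directions. Let $l$ be the rank of $X$, let $w_0$ be the longest element of the Weyl group $W$, and let $\iota=-w_0$ be the opposition involution of $\af^+$.

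\begin{theorem}\label{cone}
Let $z\ge|\rho|^2$, $1\le p\le\infty$, and let $E$ be a nonempty finite set of unit vectors in $\af^+$. Consider the sequences \eqref{seq} such that
\begin{enumerate}
\item[(i)] $\M_p(H)\le Ce^{B|H|}$ on $\overline{\af^+}$ for some constants $B,C$;
\item[(ii)] there is an open cone $\mathcal C$ with $E\subset\mathcal C\subset\af^+$ on which $\M_p(H)\le C_\varepsilon e^{\varepsilon|H|}$ for every $\varepsilon>0$.
\end{enumerate}
All these sequences satisfy $\Delta f_0=-zf_0$ if and only if $l\le2$ or $E\cap\iota E\ne\emptyset$.
\end{theorem}

The constant $B$ may be as large, and the cone as narrow, as we please. Since $\iota\rho=\rho$, a single cone about the direction of $\rho$ suffices on every $X$. Every nonempty open cone suffices precisely when $l\le2$ or $-1\in W$. So this is the case for $SL(3,\R)/SO(3)$ and for all Hermitian symmetric spaces, but not for $SL(4,\R)/SO(4)$. Condition (i) cannot be omitted when $l\ge2$ (see Section 5).

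The same method decides the question for smooth anisotropic exponents.

\begin{theorem}\label{homog}
Let $z\ge|\rho|^2$ and $1\le p\le\infty$. Let $h:\af\to\R$ be $W$-invariant, positively homogeneous of degree one and differentiable off the origin. If $l\ge3$, assume also that $h$ is even. Then every sequence \eqref{seq} with $\M_p=O(e^{h})$ satisfies $\Delta f_0=-zf_0$ if and only if $\min_{|H|=1}h(H)\le0$.
\end{theorem}

Our functions need not be tempered, so we use Fourier analysis in the index $j$. An argument of Shnol's type shows that the unwanted part of the sequence is exponentially smaller than $\phi_0$ deep inside any region where $\M_p$ is subexponential. This gives Theorem \ref{radial}. For Theorem \ref{cone} we represent the unwanted part by analytic functionals on $\af_\C^*$, and transfer its decay from spherical functions to Euclidean exponentials. Analytic functionals cannot be cut off near the zeros and poles of the Harish-Chandra expansion. This is the main difficulty, and it is dealt with in Proposition \ref{transfer}.

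\section{Notation and Preliminaries}
General references are \cite{GV,Hel}. Let $G$ be a connected noncompact semisimple Lie group with finite centre and Iwasawa decomposition $G=KAN$, and let $o=eK\in X$. We write $\Sigma^+$ for the positive roots, $\Sigma_0^+$ for the indivisible ones, $m_\alpha$ for the multiplicities, and $\rho=\frac12\sum m_\alpha\alpha$. The Killing form identifies $\af$ with $\af^*$, and $\langle\,,\rangle$ is its bilinear extension to $\af_\C^*$. The open positive chamber is $\af^+$. Put
\[
\lambda_\alpha=\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle,\qquad \varpi(H)=\min_{\alpha\in\Sigma^+}\alpha(H).
\]

For $x\in X$ define $x^+\in\overline{\af^+}$ by $x\in K\exp(x^+)o$, and let $\sigma(x)=|x^+|=d(x,o)$. Then (see e.g. \cite{Kas})
\begin{equation}\label{lip}
|x^+-y^+|\le d(x,y),\qquad |(gx)^+-x^+|\le\sigma(go).
\end{equation}
The Jacobian $J$ of the polar decomposition satisfies $J(H)\le Ce^{2\rho(H)}$, and $J(H)\asymp e^{2\rho(H)}$ where $\varpi(H)\ge1$. On $L^2(X)$ we have $-\Delta\ge|\rho|^2$.

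We omit the customary factor $i$ from the parameter of the spherical functions. Thus $\phi_\lambda(x)=\int_Ke^{(\lambda-\rho)\mathbf H(xk)}dk$, where $\mathbf H$ is the Iwasawa projection, and $\Delta\phi_\lambda=(\langle\lambda,\lambda\rangle-|\rho|^2)\phi_\lambda$. We have
\begin{equation}\label{phi}
e^{-\rho(H)}\le\phi_0(\exp H)\le C(1+|H|)^{|\Sigma_0^+|}e^{-\rho(H)},\qquad |\phi_\lambda(x)|\le e^{|\re\lambda|\sigma(x)}\phi_0(x).
\end{equation}

Let $\mathbb D(X)$ be the algebra of invariant differential operators. For a polynomial $m$ on $\af_\C^*$, with $W$-average $m^\#$, let $D_m\in\mathbb D(X)$ be the operator with $D_m\phi_\lambda=m^\#(\lambda)\phi_\lambda$. Every element of $\mathbb D(X)$ has this form. The $W$-invariant polynomials have generators $p_1,\dots,p_l$ for which $(p_1,\dots,p_l):\af_\C^*\to\C^l$ is proper and onto.

By interior elliptic estimates and homogeneity, for each left-invariant differential operator $D$ on $G$ there are $n_0$ and $C$ with
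\begin{equation}\label{ell}
|Du(g)|\le C\max_{0\le n\le n_0}\ \sup_{d(x,go)\le1}|\Delta^nu(x)|,\qquad u\in C^\infty(X),\ g\in G.
\end{equation}
If locally $|\Delta^nu|\le C^{n+1}$ for all $n\ge0$, then $u$ is real analytic, because $\sum(-s^2)^n\Delta^nu/(2n)!$ is harmonic on $X\times\R$. A $K$-invariant analytic function $u$ is determined by the numbers $Du(o)$, $D\in\mathbb D(X)$ \cite[Ch.~IV, \S2]{Hel}.

Finally, put $\psi_\lambda(H)=e^{\rho(H)}\phi_\lambda(\exp H)$. For $H\in\af^+$ and generic $\lambda$, Harish-Chandra's expansion \cite[Ch.~IV, \S\S5--6]{Hel} reads
\[
\psi_\lambda(H)=\sum_{w\in W}\cf(w\lambda)e^{w\lambda(H)}\sum_\kappa\Gamma_\kappa(w\lambda)e^{-\kappa(H)}.
\]
Here $\kappa$ runs over the combinations of simple roots with even nonnegative coefficients, $\Gamma_0=1$, and
\[
\langle\kappa,\kappa-2\lambda\rangle\Gamma_\kappa=2\sum_{\alpha\in\Sigma^+}m_\alpha\sum_{n\ge1}\langle\kappa+\rho-2n\alpha-\lambda,\alpha\rangle\Gamma_{\kappa-2n\alpha}.
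\]
We need two facts about the singularities.
\begin{itemize}
\item By the Gindikin--Karpelevich formula, $\cf(\lambda)=\prod_{\alpha\in\Sigma_0^+}\cf_\alpha(\lambda_\alpha)$, where $\cf_\alpha$ is meromorphic with all zeros and poles in $\{0,-\frac12,-1,\dots\}$. The poles are simple, and $0$ is one of them.
\item The rational functions $\Gamma_\kappa$ have at most simple poles, and only along hyperplanes on which $2\lambda_\alpha$ is an integer for some $\alpha\in\Sigma_0^+$ (\cite[\S6]{Opd}; see also \cite{NPP}).
\end{itemize}
Let $P(\lambda)=\prod_{\alpha\in\Sigma_0^+}\sin^2(2\pi\lambda_\alpha)$. Then $P$ is $W$-invariant and the functions $a_\kappa=P\cf\,\Gamma_\kappa$ are entire. For $|\lambda|\le R$ and large $|\kappa|$ the recursion gives $|a_\kappa|\le C_R|\kappa|^{-1}\sum_{\alpha,n}|a_{\kappa-2n\alpha}|$. By induction $|a_\kappa|\le C'_Re^{\kappa(H_0)}$, where $H_0$ is the point at which all simple roots equal $\frac12$. Hence $\Psi(\lambda,H)=\sum a_\kappa(\lambda)e^{-\kappa(H)}$ is entire in $\lambda$ when $\varpi(H)\ge1$. For these $H$ and every multi-index $I$,
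\begin{gather}
P(\lambda)\psi_\lambda(H)=\sum_{w\in W}e^{w\lambda(H)}\Psi(w\lambda,H),\qquad\lambda\in\af_\C^*,\label{HC}\\
\big|\partial_H^I\big(\Psi(\lambda,H)-(P\cf)(\lambda)\big)\big|\le C_{R,I}\,e^{-\varpi(H)},\qquad|\lambda|\le R.\label{HCest}
\end{gather}

\section{Roe-Strichartz theorem for radial majorants}
\subsection{Fourier analysis in the index}
A \emph{chain} is a sequence $u=\{u_j\}_{j\in\Z}$ of smooth functions such that $-\Delta u_j=zu_{j+1}$ and $\sup_j|u_j|$ is locally bounded. For a smooth function $\chi(\theta)=\sum\widehat\chi(n)e^{in\theta}$ on $\T=\R/2\pi\Z$ put
\begin{equation}\label{action}
u_j^\chi=\sum_{n\in\Z}\widehat\chi(n)u_{j+n}.
\end{equation}
By \eqref{ell} this is again a chain, and $(u^\chi)^{\chi'}=u^{\chi\chi'}$. We call $\chi$ a \emph{cut-off} if it vanishes near $\theta=0$.

\begin{lemma}\label{reduce}
\emph{(a)} Suppose that \eqref{seq} holds, $\M_1$ is locally bounded and $\Delta f_0\ne-zf_0$. Then there is a chain with $u_1\ne u_0$ and $|u_j(x)|\le C\phi_0(x)\M_1(x^+)$.

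\emph{(b)} If $u$ is a chain and $u_1(x)\ne u_0(x)$, then $u_0^\chi(x)\ne0$ for some cut-off $\chi$.
\end{lemma}
\begin{proof}
(a) Take $u_j(x)=(-1)^j\int_K\varphi(k)f_j(kx)\,dk$ with $\varphi\in C(K)$. Since $f_0+f_1\ne0$, we can choose $\varphi$ so that $u_1\ne u_0$.

(b) Otherwise the distribution $\sum u_n(x)e^{-in\theta}$ on $\T$ is supported at $0$. Then $u_n(x)$ is a bounded polynomial in $n$, hence constant.
\end{proof}

For $\theta\ne0$ in $\T$ the number $|\rho|^2-ze^{i\theta}$ is not in $(-\infty,0]$. Let $\mu(\theta)$ be its square root with positive real part. Since $(\re\mu)^2\ge\re(\mu^2)=|\rho|^2-z\cos\theta$, we have
\begin{equation}\label{mu}
\re\mu(\theta)>\beta(z),\qquad\text{and}\qquad\lim_{\theta\to0}\re\mu(\theta)=\beta(z).
\end{equation}

\begin{lemma}\label{decay}
Let $u$ be a chain, $\chi$ a cut-off, and $0<\gamma<\min_{\supp\chi}\re\mu$. Let $U\subset X$ be open and bounded, $U^r$ its $r$-neighbourhood, and $B_r$ the ball of radius $r$ about $o$. Then for all $j$:
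\begin{enumerate}
\item[(a)] $\|u_j^\chi\|_{L^2(U)}\le Ce^{-\gamma r}\sup_n\|u_n\|_{L^2(U^r)}$ for $r\ge4$, with $C$ independent of $U$ and $r$;
\item[(b)] $\|u_j^\chi\|_{L^2(U)}\le C_Ue^{-\gamma r}\sup_n\|u_n\|_{L^2(\partial B_r)}$ for all large $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $j=0$. Let $\varphi\in C_c^\infty(U)$ with $\|\varphi\|_2=1$. Let $\Lambda\ge0$ be the self-adjoint operator $-\Delta-|\rho|^2$, taken on $X$ in case (a) and on $B_r$ with the Dirichlet condition in case (b). Let $\mu$ vary in a compact neighbourhood of $\mu(\supp\chi)$ contained in $\{\re\mu>\gamma\}$, and put
\[
v_\mu=(\Lambda+\mu^2)^{-1}\varphi=\mu^{-1}\int_0^\infty e^{-\mu t}\cos(t\sqrt\Lambda)\varphi\,dt.
\]
Finite propagation speed, used as in \cite{CGT}, bounds the $L^2$-norm of $v_\mu$ outside $U^s$ by $Ce^{-\gamma s}$. By the equation and Caccioppoli's inequality, the same holds for $\Delta v_\mu$ and $\nabla v_\mu$ when $s\ge1$.

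In case (a), mollify the indicator function of $U^{r-1}$ to obtain $\zeta\in C_c^\infty(U^r)$, equal to $1$ on $U^{r-2}$, with $\nabla\zeta$ and $\Delta\zeta$ bounded independently of $U$ and $r$. Put
\[
Y=U^r,\qquad V_\mu=\zeta v_\mu,\qquad b_\mu=2\langle\nabla\zeta,\nabla v_\mu\rangle+v_\mu\Delta\zeta.
\]
In case (b) put $Y=\partial B_r$, $V_\mu=v_\mu$ (extended by zero), and $b_\mu=-\partial v_\mu/\partial\sigma$. In both cases $b_\mu\in L^2(Y)$ is holomorphic in $\mu$, and
\begin{equation}\label{b}
\|b_\mu\|_{L^2(Y)}\le Ce^{-\gamma r}.
\end{equation}
This is clear in case (a). In case (b) apply Rellich's identity to the vector field $\nabla\sigma$, cut off to the collar $B_r\setminus B_{r-1}$. The Hessian of $\sigma$ is bounded on $\{\sigma\ge1\}$, so with $C$ independent of $r$,
\[
\int_{\partial B_r}|b_\mu|^2\le C\int_{B_r\setminus B_{r-1}}\big(|\nabla v_\mu|^2+|\Delta v_\mu|^2\big).
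\]
This gives \eqref{b}.

For $\mu=\mu(\theta)$, Green's formula yields
\[
\int_Xu_n\varphi=z\int_X(u_{n+1}-e^{i\theta}u_n)V_{\mu(\theta)}+\int_Yu_nb_{\mu(\theta)}.
\]
Multiply by $\chi(\theta)e^{-in\theta}/2\pi$, integrate over $\T$ and sum over $n$. All series converge absolutely, and the first term on the right telescopes to zero. Thus $\int u_0^\chi\varphi=\sum_n\int_Yu_n\widehat b_n$, where $\widehat b_n$ are the Fourier coefficients of $\chi(\theta)b_{\mu(\theta)}$. By \eqref{b}, Cauchy's estimates in $\mu$ and two integrations by parts, $\|\widehat b_n\|_{L^2(Y)}\le C(1+n^2)^{-1}e^{-\gamma r}$. Both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{radial}}
Assume (b), and suppose that a sequence as in (a) has $\Delta f_0\ne-zf_0$. Since $\M_1\le\M_p$, Lemma \ref{reduce} gives a chain with $|u_n|\le C\phi_0e^{\omega(\sigma)}$ and a cut-off with $u_0^\chi\ne0$. By \eqref{phi}, $\|u_n\|_{L^2(\partial B_r)}\le Cr^Ce^{\omega(r)}$ for $r\ge1$. By \eqref{mu} we can take $\gamma>\beta(z)$ in Lemma \ref{decay}(b). Letting $r\to\infty$ along a sequence that realizes the lower limit, we get $u_0^\chi=0$, a contradiction.

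For the converse we use an observation that will serve again. If $F\ne0$, $0<\theta<\pi$ and $\Delta F=-ze^{i\theta}F$, then
\begin{equation}\label{pair}
f_j=(-1)^j\re(e^{ij\theta}F)
\end{equation}
satisfies \eqref{seq} and $|f_j|\le|F|$. But $f_0=(F+\overline F)/2$ is not an eigenfunction, because $F$ and $\overline F$ have different eigenvalues.

If (b) fails, choose $\theta\in(0,\pi)$ with $\re\mu(\theta)<\liminf\omega(r)/r$. Take $F=\phi_{\mu(\theta)\eta}$ for a unit vector $\eta\in\af^*$. By \eqref{phi}, $\M_\infty(H)\le Ce^{\omega(|H|)}$, so (a) fails. \qed

\section{Roe-Strichartz theorem for cones}
\subsection{From spherical functions to exponentials}
Let $\Oc$ be the algebra of entire functions of $\lambda\in\af_\C^*$, and let $\|m\|_R=\sup_{|\lambda|\le R}|m(\lambda)|$. By a \emph{Banach module} we mean a Banach space $\B$ with a unital action of $\Oc$ such that $\|mv\|\le\|m\|_R\|v\|$ for some fixed $R$. In expressions such as $e^{t\lambda(\eta)}v$, the first factor is regarded as a function of $\lambda$.

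\begin{proposition}\label{transfer}
Let $E\subset\af^+$ be finite and nonempty, $\varepsilon>0$, and let $v_0\ne0$ be an element of a Banach module. Suppose that, as $t\to+\infty$,
\begin{equation}\label{hyp}
\|(\partial_H^I\psi_\lambda)(t\xi)\,v_0\|=O(e^{-\varepsilon t})\qquad\text{for all $\xi\in E$ and all $I$}.
\end{equation}
Then there is a nonzero $v\in\Oc v_0$ such that $\|e^{t\lambda(\eta)}v\|=O(e^{-\varepsilon t})$ for all $\eta\in WE$.
\end{proposition}

The passage to singular parameters in Steps 2 and 3 below is similar to the one in \cite{NPP}.

\begin{proof}
\emph{Step 1: choice of a flat.} A \emph{flat} is $\af_\C^*$ or a nonempty intersection of hyperplanes $\{\lambda_\alpha=s\}$ with $\alpha\in\Sigma_0^+$, $s\in\R$. We say that $v$ \emph{lives on} a flat $L$ if $v$ is annihilated by every $m\in\Oc$ vanishing on $L$. Choose a nonzero $v_1\in\Oc v_0$ living on a flat $L$ of the least possible dimension. Every element of $\Oc v_1$ lives on $L$ and satisfies \eqref{hyp}. Entire functions on $L$ act on $\Oc v_1$, by composition with an affine projection onto $L$. The norm of this action is at most the supremum over a fixed closed ball $L_0\subset L$.

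Call an entire function $g\not\equiv0$ on $L$ \emph{admissible} if its zeros lie in a locally finite union of flats of codimension one in $L$. Products of admissible functions are admissible. We claim that admissible functions act injectively on $\Oc v_1$.

Indeed, write $g=g'g''$, where $g'$ is a finite product of functions $\lambda_\alpha-s$ that are nonconstant on $L$, and $g''$ is entire without zeros near $L_0$. On $L_0$ the function $1/g''$ is a uniform limit of polynomials, so $gv=0$ implies $g'v=0$. If $v\ne0$, some nonzero element of $\Oc v$ is then annihilated by a single factor $\lambda_\alpha-s$. That element lives on $L\cap\{\lambda_\alpha=s\}$, contrary to the choice of $L$.

\emph{Step 2: the expansion on $L$.} Fix a regular $\lambda^1\in\af^*$. By the definition of $P$, there are an integer $N\ge0$ and an admissible function $P_L$ such that
\[
P(\lambda+s\lambda^1)=s^NP_L(\lambda)+O(s^{N+1}),\qquad\lambda\in L.
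\]
Substitute $\lambda+s\lambda^1$ in \eqref{HC} and compare the coefficients of $s^N$. This gives
\begin{equation}\label{HCL}
P_L(\lambda)\psi_\lambda(H)=\sum_{w\in W}e^{w\lambda(H)}\big(q_w(\lambda,H)+r_w(\lambda,H)\big),\qquad\lambda\in L,
\end{equation}
where $q_w$ is the coefficient of $s^N$ in $(P\cf)(w\lambda+sw\lambda^1)e^{sw\lambda^1(H)}$. The functions $q_w$ and $r_w$ are entire in $\lambda$, and $q_w$ is a polynomial in $H$ of degree at most $N$. Put $\delta=\min_E\varpi>0$. By \eqref{HCest} and Cauchy's estimates, $(\partial_H^Ir_w)(\lambda,t\xi)=O(e^{-\delta t/2})$ for $\xi\in E$, uniformly on $L_0$.

\emph{Step 3: isolating an exponential.} Call $w$ \emph{good} if there is no $\alpha\in\Sigma_0^+$ for which $(w\lambda)_\alpha$ is a negative constant on $L$. Fix a good $w$, and write $w'\sim w$ if $w'=w$ on $L$. Let $\pi_w$ be the product of the linear forms $\langle\cdot,\alpha\rangle$, $\alpha\in\Sigma_0^+$, that vanish on $wL$. For $\lambda\in L$ the operator $\pi_w(\partial_H)$ commutes with multiplication by $e^{w\lambda(H)}$.

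Let $\lambda\in L$ with $P_L(\lambda)\ne0$. Then each $(w\lambda)_\alpha$ is outside $\frac12\Z$, or positive, or identically zero on $L$. Hence $\pi_w\cf$ is holomorphic and nonzero at $w\lambda$. For $w'\sim w$, the operator $\pi_w(\partial_H)$ multiplies $e^{sw'\lambda^1(H)}$ by $\pi_w(sw'\lambda^1)=\pi_w(w'\lambda+sw'\lambda^1)$. Therefore
\[
\pi_w(\partial_H)q_{w'}(\lambda,H)=P_L(\lambda)\,(\pi_w\cf)(w\lambda)\ne0.
\]
So the left side is an admissible function on $L$, independent of $H$ and of $w'\sim w$.

Now let $w'\not\sim w$. The image of $w^{-1}-w'^{-1}$ on $\af$ is the orthogonal complement of the fixed space of $w^{-1}w'$. The fixed space of an element of $W$ is an intersection of root hyperplanes, so this image is spanned by roots. One of these roots, say $\alpha$, is not orthogonal to all of $L$. Choose $Y_{w'}\in\af$ with $(w\lambda-w'\lambda)(Y_{w'})=\langle\lambda,\alpha\rangle$; this function is admissible. Apply
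\[
\mathcal D_w=\pi_w(\partial_H)\prod_{w'\not\sim w}\big(\partial_{Y_{w'}}-w'\lambda(Y_{w'})\big)^{N+1}
\]
to \eqref{HCL}. It annihilates the terms $e^{w'\lambda(H)}q_{w'}$ with $w'\not\sim w$. For $\lambda\in L$ and $\xi\in E$ we obtain
\begin{equation}\label{isolate}
g_w(\lambda)e^{tw\lambda(\xi)}=P_L(\lambda)(\mathcal D_w\psi_\lambda)(t\xi)+\sum_{w'\in W}e^{tw'\lambda(\xi)}O(e^{-\delta t/2}).
\end{equation}
Here $g_w$ is admissible, and the $O$-terms are entire functions on $L$, estimated uniformly on $L_0$.

\emph{Step 4: iteration.} Say that $v\in\Oc v_1$ has \emph{rate} $s$ if $\|e^{tw\lambda(\xi)}v\|=O(e^{st})$ for all $w\in W$ and $\xi\in E$. It is enough to check this for good $w$. Indeed, if $(w\lambda)_\alpha$ is a negative constant on $L$, then composing $w$ with the reflection in $\alpha$ adds a positive constant to $w\lambda(\xi)$. After finitely many such steps we reach a good element.

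Let $g$ be the product of the $g_w$ over all good $w$. By \eqref{hyp} and \eqref{isolate}, if $v$ has rate $s$ then $gv$ has rate $\max(s-\delta/2,-\varepsilon)$. The element $v_1$ has rate $R\max_E|\xi|$. So $g^nv_1$ has rate $-\varepsilon$ for large $n$, and it is nonzero by Step 1.
\end{proof}

\subsection{A version of the theorem for tame directions}
Given a sequence \eqref{seq}, call a unit vector $\xi\in\overline{\af^+}$ \emph{tame} if for every $\tau>0$ there are $\delta\in(0,1)$ and $C$ such that
\[
\M_1(H)\le Ce^{\tau\delta t}\qquad\text{whenever }t\ge0,\ H\in\overline{\af^+},\ |H-t\xi|\le2\delta t.
\]

\begin{theorem}\label{tame}
Suppose that \eqref{seq} holds and $\M_1(H)\le Ce^{B|H|}$. Assume that there is a unit vector $\xi\in\overline{\af^+}$ such that either
\emph{(I)} both $\xi$ and $\iota\xi$ are tame, or \emph{(II)} $l=2$ and $\xi$ is tame.
Then $\Delta f_0=-zf_0$.
\end{theorem}
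\begin{proof}
Suppose not. Take the chain of Lemma \ref{reduce}(a), and $g\in G$ with $u_1(go)\ne u_0(go)$. As in \cite{RS} we translate and average, replacing $u_j(x)$ by $\int_Ku_j(gkx)\,dk$. The new chain is $K$-invariant. By \eqref{lip} and \eqref{phi},
\begin{equation}\label{ubound}
|u_j(\exp H)|\le C(1+|H|)^Ce^{-\rho(H)}\sup_{|H'-H|\le\sigma(go)}\M_1(H').
\end{equation}
By Lemma \ref{reduce}(b) there is a cut-off $\chi$ with $u_0^\chi(o)\ne0$.

\emph{Step 1: decay in a cone.} Take $\gamma$ as in Lemma \ref{decay}, and let $\delta$ correspond to $\tau=\gamma/4$ in the definition of tameness. Apply Lemma \ref{decay}(a) to $U_t=\{x:|x^+-t\xi|<\delta t/2\}$ with $r=\delta t/2$. By \eqref{lip} and \eqref{ubound}, for large $t$,
\[
\sup_j\|u_j^\chi\|_{L^2(U_t)}\le Ct^Ce^{-\gamma\delta t/4}.
\]
On $\{\varpi\ge1\}$ the radial part of $\Delta$ is uniformly elliptic, and its coefficients are bounded with all their derivatives. If the unit ball about $H$ lies in this region, interior estimates on $\af$ therefore give
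\begin{equation}\label{point}
|u_j^\chi(\exp H)|\le Ce^{-\rho(H)}\sup_n\|u_n^\chi\|_{L^2(\{|x^+-H|\le1\})}.
\end{equation}
In case (I) the same argument applies to $\iota\xi$.

Choose a unit vector $\xi'\in\af^+$ close enough to $\xi$. Put $E'=\{\xi',\iota\xi'\}$ in case (I), and $E'=\{\xi'\}$ in case (II). We have shown that, for some $\varepsilon>0$, $|u_j^\chi(\exp H)|\le Ce^{-\rho(H)-\varepsilon|H|}$ on a conic neighbourhood of $E'$. Elsewhere the growth is at most exponential. So for large $B'$ we have $|u_j^\chi|\le C\Phi$ on $X$ for all $j$, where
\[
\Phi(x)=\exp\big(-\rho(x^+)-\varepsilon|x^+|+B'\dist(x^+,\R_+E')\big).
\]

\emph{Step 2: analytic functionals.} The function $\log\Phi$ is Lipschitz, and each $D_{p_i}$ maps chains to chains. By \eqref{ell} there is $b>0$ such that each $D_{p_i}$ maps chains bounded by $\Phi$ to chains bounded by $b\Phi$. Write $p^{\mathbf n}=p_1^{n_1}\cdots p_l^{n_l}$. Then $|D_{p^{\mathbf n}}u_j^\chi|\le Cb^{|\mathbf n|}\Phi$.

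Choose $R$ such that $\max_i|p_i(\lambda)|\le2b$ implies $|\lambda|\le R$. If $m$ is a polynomial and $m^\#=\sum c_{\mathbf n}p^{\mathbf n}$, Cauchy's estimates give $|c_{\mathbf n}|\le(2b)^{-|\mathbf n|}\|m\|_R$. Consequently
\begin{equation}\label{Dm}
|D_mu_j^\chi|\le C\|m\|_R\,\Phi.
\end{equation}
Thus $\nu_j(m)=D_mu_j^\chi(o)$ extends to a functional on $(\Oc,\|\cdot\|_R)$, with norm bounded uniformly in $j$. For every polynomial $m$,
\begin{equation}\label{mean}
\nu_j\big(m(\lambda)\phi_\lambda(x)\big)=D_mu_j^\chi(x).
\end{equation}
To see this, represent $\nu_j$ by a measure on $\{|\lambda|\le R\}$. Both sides are $K$-invariant and, by the criterion in Section 2, analytic. Applying $D_{m'}$ to either side and evaluating at $o$ gives $\nu_j(m\,m'^\#)$.

Let $\Oc$ act on functionals by $(mv)(m')=v(mm')$. Let $\B$ be the space of bounded sequences $v=\{v_j\}$ in the dual of $(\Oc,\|\cdot\|_R)$ such that
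\[
(|\rho|^2-\langle\lambda,\lambda\rangle)v_j=zv_{j+1}.
\]
With the supremum norm, $\B$ is a Banach module. It contains $\nu=\{\nu_j\}$, and $\nu\ne0$ because $\nu_0(1)=u_0^\chi(o)$. By \eqref{ell}, the bound \eqref{Dm} persists under differentiation along $\af$. So \eqref{mean} shows that $\nu$ satisfies \eqref{hyp} for the set $E'$. Proposition \ref{transfer} gives a nonzero $v\in\Oc\nu$ with
\begin{equation}\label{expdecay}
\|e^{t\lambda(\eta)}v\|\le Ce^{-\varepsilon t},\qquad t\ge0,\ \eta\in WE'.
\end{equation}

\emph{Step 3: case (I).} Here $WE'$ contains both $\xi'$ and $-\xi'$. For $\ell\in\B^*$, the function $t\mapsto\ell(e^{t\lambda(\xi')}v)$ is entire of exponential type and is $O(e^{-\varepsilon|t|})$ on $\R$. Its Fourier transform is compactly supported and real analytic, hence zero. So $v=0$, a contradiction.

\emph{Step 4: case (II).} In orthonormal coordinates put $Z=\lambda_1+i\lambda_2$ and $Z'=\lambda_1-i\lambda_2$. They act on $\B$ with norm at most $2R$. Formula \eqref{action} defines an action of $C^\infty(\T)$ on $\B$ which commutes with that of $\Oc$ and satisfies $\|v^{\chi'}\|\le C\|\chi'\|_{C^2}\|v\|$. By the definition of $\B$, the element $ZZ'=\langle\lambda,\lambda\rangle$ acts as the function $\mu(\theta)^2$.

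Fix a cut-off $\chi_1$ equal to $1$ on $\supp\chi$. Then $v^{\chi_1}=v$. Put $\kappa=\min_{\supp\chi_1}|\mu|^2$ and $r_0=\kappa/(8R)$. By a partition of unity, there are a cut-off $\chi_2$ and a number $\mu_0=\mu(\theta_0)$ such that $\tilde v=v^{\chi_2}\ne0$ and $|\mu^2-\mu_0^2|\le\varepsilon r_0$ on $\supp\chi_2$. We claim that $(\zeta-Z)^{-1}\tilde v$, defined for $|\zeta|>2R$, continues holomorphically to $|\zeta|>r_0$.

For $\zeta\ne0$ let $\lambda^\zeta$ be the point with $Z=\zeta$ and $Z'=\mu_0^2/\zeta$. For $\eta=(\cos a,\sin a)\in W\xi'$ put
\[
\Omega_\eta=\{|\zeta|>r_0:\re\lambda^\zeta(\eta)>0\}.
\]
If we identify $\R^2$ with $\C$, then $\re\lambda^\zeta=\frac12\zeta\,(1+\overline{\mu_0}^{\,2}|\zeta|^{-2})$. The last factor never vanishes, since $\mu_0^2\notin(-\infty,0]$. Rotating each circle about $0$ through the argument of this factor is therefore a homeomorphism of $\{|\zeta|>r_0\}$. It takes each $\Omega_\eta$ onto the part outside the disc of the open half-plane through $0$ with inner normal $\eta$. It follows that each $\Omega_\eta\cap\Omega_{\eta'}$ is either empty, or connected and unbounded. The sets $\Omega_\eta$ cover $\{|\zeta|>r_0\}$, because the vectors in $W\xi'$ span $\af$ and have sum zero.

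Put $Q_\zeta=\frac12(e^{-ia}-e^{ia}Z'/\zeta)$. A direct computation gives
\[
S_\zeta:=(\zeta-Z)Q_\zeta=\lambda^\zeta(\eta)-\lambda(\eta)+\frac{e^{ia}}{2\zeta}(ZZ'-\mu_0^2).
\]
By \eqref{expdecay} and the choice of $\chi_2$, we have $\|e^{-tS_\zeta}\tilde v\|\le C(1+t)^2e^{-\varepsilon t/2}$ for $\zeta\in\Omega_\eta$. Hence
\[
y_\eta(\zeta)=Q_\zeta\int_0^\infty e^{-tS_\zeta}\tilde v\,dt
\]
is holomorphic on $\Omega_\eta$ and satisfies $(\zeta-Z)y_\eta(\zeta)=\tilde v$. For large $|\zeta|$ it equals $(\zeta-Z)^{-1}\tilde v$, so the functions $y_\eta$ agree on the overlaps. This proves the claim.

Cauchy's estimates for the Laurent coefficients now give $\|Z^n\tilde v\|\le C(2r_0)^n$. On the other hand, $\tilde v$ is obtained by applying the function $\chi_1\mu^{-2n}$ to $Z'^nZ^n\tilde v$. Therefore
\[
\|\tilde v\|\le C(1+n)^2\kappa^{-n}(2R)^n(2r_0)^n=C(1+n)^22^{-n}.
\]
So $\tilde v=0$, a contradiction.
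\end{proof}

\subsection{Proof of Theorems \ref{cone} and \ref{homog}}
In Theorem \ref{cone}, condition (ii) makes every $\xi\in E$ tame. If $l=1$, then $\iota$ is the identity. Thus Theorem \ref{tame} proves sufficiency. Necessity is proved in Section \ref{sec:counter}.

In Theorem \ref{homog}, let $\xi\in\overline{\af^+}$ minimize $h$ on the unit sphere. If $h(\xi)>0$, Theorem \ref{radial} with $\omega(r)=h(\xi)r$ provides a counter example. If $h(\xi)<0$, then $\xi$ is tame by continuity. If $h(\xi)=0$, then $h\ge0$ and $dh(\xi)=0$, so $\xi$ is again tame. When $h$ is even, $\iota\xi$ is also a minimum point. So Theorem \ref{tame} applies. \qed

\section{Counter examples}
\subsection{Cones without opposite directions}\label{sec:counter}
Together with \eqref{pair} and \eqref{phi}, the following proposition completes the proof of Theorem \ref{cone}.

\begin{proposition}\label{counter}
Let $l\ge3$, $0<\theta<\pi$, and let $E\subset\af^+$ be a finite set of unit vectors with $E\cap\iota E=\emptyset$. There is a $K$-invariant function $F$ of at most exponential growth such that $F(o)=1$, $\Delta F=-ze^{i\theta}F$, and, for some $\varepsilon>0$,
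\[
|F(\exp H)|\le Ce^{-\rho(H)-\varepsilon|H|}\quad\text{on a conic neighbourhood of }E.
\]
\end{proposition}
\begin{proof}
By hypothesis no two distinct vectors of $WE$ are proportional. Choose a generic three-dimensional subspace $V\subset\af$. Then no root is orthogonal to $V$, and the orthogonal projections of the vectors of $WE$ to $V$ are positive multiples of pairwise nonproportional unit vectors $v_1,\dots,v_N$. Put $\mu=\mu(\theta)$ and
\[
Q=\{\lambda\in V_\C:\langle\lambda,\lambda\rangle=\mu^2\}.
\]
We shall construct a measure on $Q$ whose Laplace transform decays in each direction $v_a$.

\emph{Step 1: a compact subset of $Q$.} For each $a$ choose an orthonormal basis $(v_a,e_a,e_a')$ of $V$ such that the plane spanned by $v_a,e_a$ neither contains nor is orthogonal to any $v_b$, $b\ne a$. This excludes only finitely many $e_a$, and it gives
\begin{equation}\label{peak}
0<|\langle v_a+ie_a,v_b\rangle|<1,\qquad b\ne a.
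\end{equation}
In the coordinates $s_a=\langle\lambda,v_a\rangle$, $x_a=\langle\lambda,e_a+ie_a'\rangle$, $y_a=\langle\lambda,e_a-ie_a'\rangle$, the equation of $Q$ is $x_ay_a=\mu^2-s_a^2$. Define $\Theta_a:\C\times\C^*\to Q$ by
\[
\Theta_a(s,u):\qquad s_a=s,\qquad x_a=u(\mu+s),\qquad y_a=(\mu-s)/u.
\]
It maps $\{s\ne\pm\mu\}$ homeomorphically onto $Q\cap\{s_a\ne\pm\mu\}$. Moreover $\Theta_a(s,u)/s\to v_a+ie_a$ as $s\to\infty$ and $u\to i$.

The quadric $Q$ is a connected complex manifold on which no nonzero linear form of $V_\C$ is constant. So there is $\lambda^0\in Q$ with $P(\lambda^0)\ne0$ and $s_a(\lambda^0)\ne\pm\mu$ for all $a$. For a small closed disc $D$ about $i$ and a large $r$, put
\[
T_a=\Theta_a(\{|s+1|=r\}\times D),\qquad T=\{\lambda^0\}\cup T_1\cup\dots\cup T_N.
\]
By \eqref{peak} we can fix $D$, $r$ and $q<1$ such that, for each $a$,
\begin{equation}\label{sep}
|s_a+1|\le qr\quad\text{and}\quad s_a\ne\pm\mu\qquad\text{on }T_a':=\{\lambda^0\}\cup\bigcup_{b\ne a}T_b.
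\end{equation}
In particular, on $T_a'$ the parameter $u$ of $\Theta_a$ stays in a compact subset of $\C^*$. By Bernstein's inequality for the growth of polynomials, there is $C_0>1$ with the following property. On each of these compact sets, a Laurent polynomial with exponents in $[-d,d]$ is bounded by $C_0^d$ times its maximum on $D$. Fix $\delta>0$ with $C_0^\delta q<1$.

\emph{Step 2: the measure.} For an integer $n_0$, let $\mathcal V_a$ be the span of the functions $(s_a+1)^nm$, where $n\ge n_0$ and $m$ is a polynomial of degree at most $\delta n$. For $g\in\mathcal V_a$ we have
\[
g(\Theta_a(s,u))=\sum_{d\ge n_0}(s+1)^dc_d(u),
\]
where $c_d$ is a Laurent polynomial with exponents in $[-\delta d,\delta d]$. By Cauchy's estimates $|c_d|\le r^{-d}\sup_{T_a}|g|$ on $D$. Hence \eqref{sep} gives
\[
\sup_{T_a'}|g|\le\tau\sup_{T_a}|g|,\qquad\tau=\sum_{d\ge n_0}(C_0^\delta q)^d.
\]
Now let $g=\sum_ag_a$ with $g_a\in\mathcal V_a$, and let $M=\max_a\sup_{T_a}|g_a|$. Then
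\[
\sup_T|g|\ge(1-N\tau)M,\qquad|g(\lambda^0)|\le N\tau M.
\]
Fix $n_0$ so large that $N\tau<1$ and $\frac{N\tau}{1-N\tau}\sup_T|P|<|P(\lambda^0)|$. Then $P$ is not in the closure of $\sum_a\mathcal V_a$ in $C(T)$. By the Hahn--Banach theorem there is a measure $\nu$ on $T$ which annihilates every $\mathcal V_a$ and has $\int P\,d\nu=1$.

\emph{Step 3: decay.} Let $R_0=\max_T|\lambda|$ and $R\ge2R_0$. The homogeneous term of degree $d$ of any $m\in\Oc$ is bounded on $T$ by $(R_0/R)^d\|m\|_R$. Also $|s_a+1|\le r$ on $T$. If $R$ is large enough, then for all $n\ge n_0$,
\[
\Big|\int(s_a+1)^nm\,d\nu\Big|\le\|\nu\|\,r^n\sum_{d>\delta n}(R_0/R)^d\|m\|_R\le C2^{-n}\|m\|_R.
\]
After increasing $C$, the last bound holds for all $n\ge0$. Expanding $e^{ts_a}=e^{-t}e^{t(s_a+1)}$ in powers of $s_a+1$, we get $|\int e^{ts_a}m\,d\nu|\le Ce^{-t/2}\|m\|_R$ for $t\ge0$. So for some $\varepsilon_0>0$,
\begin{equation}\label{nudecay}
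\Big|\int e^{t\lambda(\eta)}m(\lambda)\,d\nu(\lambda)\Big|\le Ce^{-\varepsilon_0t}\|m\|_R,\qquad t\ge0,\ \eta\in WE,\ m\in\Oc.
\end{equation}

Put $F=\int P(\lambda)\phi_\lambda\,d\nu(\lambda)$. This is a $K$-invariant function of at most exponential growth, with $F(o)=1$ and $\Delta F=(\mu^2-|\rho|^2)F=-ze^{i\theta}F$. Let $H=t\xi+Y$, with $\xi\in E$, $t$ large and $|Y|\le\delta't$ for a small $\delta'$. Insert \eqref{HC}, and apply \eqref{nudecay} with $\eta=w^{-1}\xi$ and $m(\lambda)=e^{w\lambda(Y)}\Psi(w\lambda,H)$. By \eqref{HCest},
\[
e^{\rho(H)}|F(\exp H)|\le Ce^{(R\delta'-\varepsilon_0)t}.
\]
It remains to take $\delta'<\varepsilon_0/R$.
\end{proof}

\subsection{Unrestricted growth}
Let $l\ge2$ and let $\xi_0\in\af^+$ be a unit vector. We construct a sequence \eqref{seq} with $\Delta f_0\ne-zf_0$ for which $\M_\infty$ is bounded on every closed subcone of $\af^+\cup\{0\}$ not containing $\xi_0$. Hence (i) cannot be dropped from Theorem \ref{cone}. The method is Runge's pushing of poles.

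Fix $\theta\in(0,\pi)$ and let $\mathcal R=(-\Delta-ze^{i\theta})^{-1}$ on $L^2(X)$. The sets
\[
\Omega_n=\{x:\dist(x^+,[n,\infty)\xi_0)<1\},\qquad n\ge0,
\]
are open and connected, and they leave every compact set. All functions below are $K$-invariant.

If $\varphi\in C_c^\infty(\Omega_n)$, then $\mathcal R\varphi$ is a limit in $L^2(X\setminus\Omega_n)$ of functions $\mathcal R\varphi'$ with $\varphi'\in C_c^\infty(\Omega_{n+1})$. Indeed, if $g\in L^2(X\setminus\Omega_n)$ annihilates all these functions, then $\mathcal Rg=0$ on $\Omega_{n+1}$. By analyticity $\mathcal Rg=0$ on $\Omega_n$, so $g$ annihilates $\mathcal R\varphi$.

Start with $\varphi_0\in C_c^\infty(B_1)$ such that $\int\varphi_0\phi_{\mu(\theta)\xi_0}\ne0$. Then $\mathcal R\varphi_0$ is not compactly supported, so by analyticity it is nonzero in $L^2(X\setminus\Omega_0)$. Choose $\varphi_n\in C_c^\infty(\Omega_n)$ successively, with errors whose sum is less than its norm in that space. The functions $\mathcal R\varphi_n$ converge in $L^2_{\rm loc}$ to some $F\ne0$ with $\Delta F=-ze^{i\theta}F$ and $F\in L^2(X\setminus\Omega_0)$. The interior estimate used for \eqref{point} gives $|F|\le C\phi_0$ on each of the cones in question. Now use \eqref{pair}.

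\section{Concluding Remarks}
{\bf 1.} The argument of Section 3 applies unchanged to $-(\Delta+|\rho|^2)$ in place of $-\Delta$, with $\mu(\theta)^2=-ze^{i\theta}$ and $\beta=0$. This improves the theorem in \cite[\S4]{RS} on the distinguished Laplacian $\mathcal L$ of $S=NA$. Let $\delta_S$ be the modular function used there, and let $\omega$ be continuous with $\liminf\omega(r)/r\le0$. If $\mathcal Lf_j=zf_{j+1}$ with $z>0$, and $|f_j|\le C\delta_Se^{\omega(\sigma)}$, then $\mathcal Lf_0=zf_0$. Indeed, as in \cite{RS}, the functions $g_j(x)=\delta_S(x)^{1/2}f_j(x^{-1})$ satisfy $-(\Delta+|\rho|^2)g_j=zg_{j+1}$, and the $K$-average of $|g_j|$ is at most $C\phi_0e^{\omega(\sigma)}$.

{\bf 2.} In Theorem \ref{homog}, differentiability cannot be weakened to a Lipschitz condition. On a product $X_1\times X_2$ take $h(H_1,H_2)=|H_1|$, and use \eqref{pair} with $F=\phi_{\mu(\theta)\eta}$ for a unit vector $\eta\in\af_1^*$. Evenness is automatic if $-1\in W$. If $l\ge3$ and $-1\notin W$, Proposition \ref{counter} shows that it cannot be dropped.

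{\bf 3.} We have not found a criterion for completely arbitrary majorants on $\overline{\af^+}$ in higher rank. Nor do we know the fastest growth that can replace (i) in Theorem \ref{cone}.

\end{document}
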